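\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\br}{\mathrm{br}}

\title{Sharp bounds for recoloring graphs of bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a graph with $n$ vertices and treewidth at most $w$. Bonamy and Bousquet proved that, for $k \geq w+2$, any two proper $k$-colorings of $G$ are joined by at most $2(n^2+n)$ single-vertex recolorings. We give a sharp form of this theorem for every fixed value of $k-w$.

With $w+2$ colors, $n^2/4+O(n\min\{w,\sqrt n\})$ recolorings suffice, and the constant $1/4$ is optimal for every $w$. With $w+s$ colors and $s \geq 3$, $O(n\min\{w,\sqrt n\})$ recolorings suffice, and some arbitrarily large chordal graphs require $\Omega(wn/s^3)$. For fixed $s \geq 3$, the worst case is thus $\Theta(wn)$, in both parameters. We also prove that $O(n/\varepsilon^2)$ recolorings suffice with $(1+\varepsilon)w+3$ colors, where $0<\varepsilon\leq 1$. All hidden constants are absolute.
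\end{abstract}

\section{Introduction}

In a reconfiguration problem, one feasible solution has to be turned into another by small modifications, each of which preserves feasibility (see~\cite{Heuvel} for a survey). This paper is about the number of modifications needed when the solutions are the colorings of a graph of small treewidth.

Throughout, $G$ is a graph on $n$ vertices and $[k]=\{1,\ldots,k\}$. A \emph{$k$-coloring} of $G$ is a map $V(G)\to[k]$ that gives distinct colors to adjacent vertices. The \emph{recoloring graph} $R_k(G)$ has the $k$-colorings as vertices, two of them being adjacent when they differ on a single vertex. For $w\geq 1$, we denote by $D(n,w,k)$ the largest diameter of $R_k(G)$ over all $n$-vertex graphs $G$ of treewidth at most $w$. Every constant hidden in our $O$, $\Omega$ and $\Theta$ notation is absolute, unless we say otherwise.

If $G$ is $d$-degenerate and $k\geq d+2$, then $R_k(G)$ is connected~\cite{Cereceda,Dyer}. Cereceda~\cite{Cereceda} conjectured that its diameter is quadratic, and Bousquet and Heinrich~\cite{BH} proved that it is polynomial for fixed $d$. For treewidth, Bonamy and Bousquet~\cite{BB} proved that
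\[
D(n,w,k)\leq 2(n^2+n) \qquad\text{for every } k\geq w+2,
\]
and Feghali~\cite{Feghali} later found a shorter proof of a quadratic bound. When $k=w+2$, the quadratic order is necessary~\cite{BJLPP}. The right constant was found for trees by Asgarli, Krehbiel, MacLean and Zaimi~\cite{AKMZ}: the largest diameter of $R_3(T)$ over $n$-vertex trees is $n^2/4+O(1)$. We show that the same constant governs every treewidth.

\begin{theorem}\label{thm:quadratic}
For all $n>w\geq 1$,
\[
\frac{(n-w)^2-2}{4}\;\leq\; D(n,w,w+2)\;\leq\;\frac{n^2}{4}+O\big(n\min\{w,\sqrt n\}\big).
\]
\end{theorem}

In particular $D(n,w,w+2)=(1/4+o(1))\,n^2$ whenever $w=o(n)$.

\medskip

More colors allow shorter sequences. Bousquet and Perarnau~\cite{BP} obtained the bound $(w+1)n$ for $k\geq 2w+2$. Linear bounds for fixed $w$ and $k=2w+1$ are due to Bartier, Bousquet and Heinrich~\cite{BBH} when $w=2$, and to Wang and Lu~\cite{WL} in general. For chordal graphs of maximum degree $\Delta$, Bousquet and Bartier~\cite{BoBa} obtained a bound $f(\Delta)\,n$ as soon as $k\geq w+4$. Our second theorem determines how the coefficient of $n$ depends on the treewidth.

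\begin{theorem}\label{thm:linear}
Let $w\geq 1$, $s\geq 3$ and $k=w+s$.
\begin{enumerate}[(i)]
\item For every $n$, we have $D(n,w,k)=O\big(n\min\{w,\ \sqrt n,\ (k/s)^2\}\big)$.
\item If $n$ is large enough in terms of $w$ and $s$, then $D(n,w,k)\geq \dfrac{wn}{700\,s^3}$. This bound is attained by chordal graphs.
\end{enumerate}
\end{theorem}

Thus $D(n,w,w+3)=\Theta(wn)$ for large $n$, and the same holds for each fixed $s\geq 3$, with constants depending only on $s$. The coefficient of $n$ is bounded when $s=\Omega(w)$, and it is unbounded when $s=o(w^{1/3})$. We do not determine its exact order in the intermediate range, which is discussed in Section~\ref{sec:further}. Together, the two theorems replace $2(n^2+n)$ by $n^2/4+O(n^{3/2})$ for every graph and every $k\geq w+2$.

\medskip

The proofs also apply to Kempe changes. A \emph{Kempe change} swaps two colors on one component of the subgraph that they induce. Bonamy, Delecroix and Legrand-Duchesne~\cite{BDL} proved that $O(wn^2)$ Kempe changes suffice between two $k$-colorings when $k\geq w+1$. We save a factor of $n$.

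\begin{corollary}\label{cor:kempe}
If $G$ has treewidth at most $w$ and $k\geq w+1$, then any two $k$-colorings of $G$ are joined by $O(n\min\{w,\sqrt n\})$ Kempe changes.
\end{corollary}

For the upper bounds, we extend a recoloring sequence one vertex at a time, as in~\cite{Dyer,BP}. The new ingredient is that a vertex follows a \emph{random} route among those left free by the other vertices of its bag. The expected number of interactions between two routes then evolves by averaging, so it stays bounded. Section~\ref{sec:exchanges} uses this idea to connect any two $(w+1)$-colorings, and Section~\ref{sec:removing} shows how to reach such a coloring. The lower bounds are proved in Section~\ref{sec:lower}.

\section{Preliminaries}

We refer to~\cite{BB} for the definition of a tree decomposition. A rooted tree decomposition is \emph{simple} if the root bag is empty and every other bag differs from the bag of its father in at most one vertex. Any decomposition can be made simple, without larger bags, by subdividing edges and adding a path above the root. Going down the tree, we then see vertices \emph{arrive} and \emph{depart} one at a time, and each vertex arrives at exactly one node.

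Two vertices \emph{meet} if they share a bag. In that case, one of them is present when the other arrives. A coloring is \emph{rainbow} if vertices that meet have distinct colors. If all bags have size at most $m$, coloring greedily from the root gives a rainbow $m$-coloring.

A set of vertices is \emph{linked} if it is connected under the meeting relation. Given a partition into linked sets, we can merge each set into one vertex. This gives a simple decomposition again, and bags do not grow. For a coloring $\alpha$ of $G$, the \emph{$\alpha$-classes} are the maximal linked sets on which $\alpha$ is constant. The following use of merging comes from~\cite{BB,BBH}.

\begin{remark}\label{rem:merge}
The coloring $\alpha$ is rainbow on the decomposition obtained by merging the $\alpha$-classes. Since the classes are stable sets of $G$, any sequence of rainbow colorings of the classes lifts to $G$. Each vertex changes color as many times as its class does.
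\end{remark}

An \emph{exchange} selects two colors $a,b$ and a set $U$ of vertices colored $a$ or $b$, and swaps the two colors on $U$. We require the result to be proper. The \emph{size} of the exchange is $|U|$.

\begin{remark}\label{rem:exchange}
An exchange can be performed by at most $|U|$ Kempe changes. If some color $z$ is unused, it can also be performed by at most $2|U|$ recolorings.
\end{remark}
\begin{proof}
Since the result is proper, $U$ is a union of components of the subgraph colored $a,b$. For the second statement, recolor the $a$-vertices of $U$ with $z$, then its $b$-vertices with $a$, and finally its $z$-vertices with $b$.
\end{proof}

A \emph{trajectory} is a piecewise constant function from $\mathbb R$ to the colors, with finitely many jumps. Its first and last values are its \emph{initial} and \emph{final} colors. We build our sequences by processing the nodes from the root down. Each node has a \emph{state}, obtained from the state of its father by a possibly random rule. A vertex receives its trajectory when it arrives, and this trajectory is never modified. Whenever we create a color change, we place it at a time never used before, in any branch. So all the vertices that jump at a given time do so between the same two colors.

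A state consists of trajectories labeled by \emph{names}. On arrival, a vertex takes the smallest name not held by another vertex of its bag, and it keeps this name until it departs. The other names are \emph{free}. Which names are free does not depend on the random choices.

All our random constructions are analyzed with one lemma. Let $X$ be a nonnegative symmetric $q\times q$ matrix with zero diagonal, and let $A\subseteq[q]$ have size $f\geq2$. An \emph{averaging step on $A$} replaces $X$ by a matrix $X'$ of the same kind such that:
\begin{enumerate}[(A1)]
\item $X'(i,j)=X(i,j)$ for $i,j\notin A$;
\item $X'(i,j)=\frac1f\sum_{h\in A}X(h,j)$ for $i\in A$ and $j\notin A$;
\item the entries $X'(i,j)$ with $i,j\in A$ and $i<j$ are at most $6/(f-1)$, and their sum is at most $3$.
\end{enumerate}

\begin{lemma}\label{lem:averaging}
Let $t\geq1$. Start from the zero matrix and perform at most $n$ averaging steps, on sets of size at least $t+1$. Then every row has sum at most $\min\{6q/t,\ 12\sqrt n\}$.
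\end{lemma}
\begin{proof}
By induction, no entry ever exceeds $6/t$. This gives the first bound.

For $J\subseteq[q]$, let $c(J)$ be the sum of the entries $X(i,j)$ with $i\in J$ and $j\notin J$. Let $R=\lceil\sqrt n\rceil$ and consider the concave function $\psi(x)=3R^2-3\max\{R-x,0\}^2$. We claim that after $\tau$ steps,
\[
c(J)\leq \psi(|J|)+3\tau|J|/R\qquad\text{for every } J.
\]
This holds for $\tau=0$. Consider a further step on $A$, and write $c'$ for the new values. If $A\subseteq J$ or $A\cap J=\emptyset$, then $c'(J)=c(J)$.

Otherwise let $x=|J|$, $p=|A\cap J|/|A|$, $J_0=J\setminus A$ and $J_1=J\cup A$. Conditions (A1)--(A3) give
\[
c'(J)\leq (1-p)\,c(J_0)+p\,c(J_1)+3.
\]
We have $(1-p)|J_0|+p|J_1|=x$, with $|J_0|\leq x-1$ and $|J_1|\geq x+1$. By concavity and the induction hypothesis,
\[
c'(J)\leq \frac{\psi(x-1)+\psi(x+1)}2+\frac{3\tau x}R+3.
\]
If $x<R$, the first term equals $\psi(x)-3$. If $x\geq R$, it is at most $\psi(x)$, and $3\leq 3x/R$. The claim follows in both cases. Taking $|J|=1$, every row sum is at most $6R-3+3n/R\leq12\sqrt n$.
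\end{proof}

\section{Colorings with $w+1$ colors}\label{sec:exchanges}

In this section we show that any two $(w+1)$-colorings are joined by exchanges of small total size. We first treat rainbow colorings. We then explain how to separate vertices that meet and have the same color.

\subsection{Networks}

A \emph{network} consists of $q$ trajectories with colors in $[q]$, called \emph{wires} and labeled by the names $1,\ldots,q$. The wires have distinct colors at all times. Whenever a wire jumps, exactly one other wire jumps too, so the two trade their colors. Such an event is a \emph{switch} between the two wires.

Let $A$ be a set of $f\geq2$ names and let $i\in A$. Let $a$ be the initial color of some wire of $A$, and $b$ the final color of some wire of $A$. To \emph{shuffle $A$, sending $i$ from $a$ to $b$}, we do the following.
\begin{enumerate}
\item Delete every switch between two wires of $A$. That is, rebuild the wires of $A$ from their initial colors, letting them jump only at their switches with wires outside $A$.
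\item Choose one of the rebuilt wires, $P$, uniformly at random. If its initial color is not $a$, insert a switch between $a$ and that color, before all other switches. If its final color is not $b$, insert a switch between that color and $b$, after all other switches. Now $P$ goes from $a$ to $b$.
\item Give the name $i$ to $P$. Distribute the other names of $A$ uniformly at random among the other rebuilt wires.
\end{enumerate}
At every time, the wires of $A$ occupy the same set of colors as before the shuffle. The other wires are unchanged and play no role in the construction.

\begin{remark}\label{rem:shuffle}
In a random network, let $X(i,j)$ be the expected number of switches between the wires named $i$ and $j$. A shuffle of a fixed set $A$ performs an averaging step on $X$.
\end{remark}
\begin{proof}
Condition (A1) is clear. For $j\notin A$, the total number of switches between the wire $j$ and the wires of $A$ is unchanged. Each name of $A$ goes to a uniformly random rebuilt wire, which gives (A2). At most two switches join wires of $A$. Each of them joins $P$ to a wire whose name is uniform among $f-1$ names, which gives (A3).
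\end{proof}

\begin{lemma}\label{lem:rainbow}
Consider a simple decomposition with at most $n$ vertices and bags of size at most $m\leq q$, and let $t=\max\{1,q-m\}$. Between any two rainbow $q$-colorings $\alpha$ and $\beta$, there is a random sequence of exchanges through rainbow $q$-colorings in which each vertex changes color at most $\min\{6q/t,\ 12\sqrt n\}$ times in expectation.
\end{lemma}
\begin{proof}
The state is a network in which the wire of each vertex $u$ of the bag goes from $\alpha(u)$ to $\beta(u)$. At the root, the network has no switch. A departure does not change the network.

When $v$ arrives, let $A$ be the set of names not held by the other vertices of the bag. Since $\alpha$ and $\beta$ are rainbow, some wire of $A$ starts with $\alpha(v)$ and some wire of $A$ ends with $\beta(v)$. If $|A|=1$, there is nothing to do. Otherwise $|A|\geq t+1$, and we shuffle $A$, sending the name of $v$ from $\alpha(v)$ to $\beta(v)$. In both cases, the trajectory of $v$ is the wire bearing its name.

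Two vertices that meet follow distinct wires of a common network. So the trajectories define a rainbow coloring between any two consecutive jump times, and each jump time is an exchange. The expected number of jumps of $v$ is a row sum of $X$ at the node where $v$ arrives. Remark~\ref{rem:shuffle} and Lemma~\ref{lem:averaging} conclude the proof.
\end{proof}

\subsection{Splitting}

In the next lemma we do not prescribe the first and last colorings. Lemma~\ref{lem:rainbow} will be used to adjust them.

\begin{lemma}\label{lem:split}
Consider a simple decomposition with at most $n$ vertices and bags of size at most $q$. Suppose that the vertices are partitioned into linked sets, called groups, and that no bag contains three vertices of a group. Let $H$ be the graph in which two vertices are adjacent if they meet and lie in different groups.

There is a random sequence of exchanges between $q$-colorings of $H$ that starts with a coloring constant on each group and ends with a rainbow coloring. Each vertex changes color at most $\min\{6q,\ 12\sqrt n\}$ times in expectation.
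\end{lemma}
\begin{proof}
The state is a network, with one modification. When two vertices of a group are present, we store two \emph{versions} of the pair of wires bearing their names. Each of the two vertices has its own version, in which its trajectory is the wire bearing its name. We maintain that every choice of one version per pair gives a network. At the root there is no switch.

Suppose that $v$ arrives and takes the name $j$. If no other vertex of its group is present, $v$ follows the wire $j$. Otherwise exactly one vertex $u$ of the group is present, say with name $i$. The current wires $i$ and $j$ form the version of $u$. To obtain the version of $v$, we shuffle $\{i,j\}$, sending $j$ from the initial color of $u$ to the final color of the current wire $j$. The shuffle involves only these two wires, so the invariant is preserved. When one vertex of a pair departs, we keep the version of the other.

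Vertices adjacent in $H$ follow distinct wires of a common network, so we obtain a sequence of exchanges of $H$. Two vertices of a group that meet have the same initial color and distinct final colors. As groups are linked, the first coloring is constant on each group. The last coloring is rainbow.

Now fix a vertex $v$ and consider the path from the root to its arrival. For each pair created along this path, select the version that is eventually kept, or the newer version if both vertices are still present at the end of the path. These selections are not random. While a pair is present, its names take part in no other shuffle. Hence the trajectory of $v$ is a wire of a network obtained by at most $n$ shuffles of fixed sets, namely the shuffles whose result was selected. We conclude by Remark~\ref{rem:shuffle} and Lemma~\ref{lem:averaging}.
\end{proof}

\subsection{Obtaining a rainbow coloring}

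\begin{lemma}\label{lem:main}
Let $G$ have a simple decomposition with a rainbow $m$-coloring $\phi$. Every $m$-coloring $\alpha$ of $G$ can be transformed into $\phi$ by exchanges that use only colors of $[m]$ and have total size $O(n\min\{m,\sqrt n\})$.
\end{lemma}
\begin{proof}
If $m=1$, then $\alpha=\phi$. Otherwise partition $[m]$ into nonempty sets $I_1,I_2$, and let $V_i=\phi^{-1}(I_i)$. We first reach a coloring in which each $V_i$ uses only colors of $I_i$.

A \emph{piece} is a maximal linked set that is contained in one $\alpha$-class and in one of $V_1,V_2$. Merge the pieces. The $\alpha$-classes partition the pieces into linked groups, and each bag contains at most two pieces of a group. Lemma~\ref{lem:split}, with $q=m$, gives a sequence from a coloring $\gamma$ to a coloring $\gamma'$. It lifts to $G$, because adjacent vertices of $G$ meet and lie in different $\alpha$-classes.

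Both $\alpha$ and $\gamma$ are rainbow colorings of the $\alpha$-classes, so Lemma~\ref{lem:rainbow} joins them. Each bag contains at most $|I_i|$ pieces of $V_i$. Hence the pieces have a rainbow coloring $\gamma''$ in which those of $V_i$ use colors of $I_i$, and Lemma~\ref{lem:rainbow} joins $\gamma'$ to $\gamma''$. The expected total size of the three sequences, lifted to $G$, is at most
\[
n\min\{18m,\ 36\sqrt n\}.
\]
We fix an outcome that is no larger. We then continue recursively in $G[V_1]$ and $G[V_2]$, with the disjoint sets of colors $I_1$ and $I_2$.

If we always take $|I_1|=\lceil m/2\rceil$, the sizes sum to $O(mn)$. Alternatively, we can choose the partition so that each $V_i$ either is a single color class of $\phi$ or has at most $2n/3$ vertices. To do so, let $V_1$ be a color class with at least $n/3$ vertices if there is one. Otherwise, add color classes to $V_1$ until it has at least $n/3$ vertices. A single color class costs nothing, and $36+200\sqrt{2/3}<200$. By induction, the total size is then at most $200\,n^{3/2}$.
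\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kempe}]
Fix a simple decomposition of width at most $w$ and a rainbow $(w+1)$-coloring $\phi$. Let $\alpha$ be a $k$-coloring. Apply Lemma~\ref{lem:rainbow} to the $\alpha$-classes, with $q=k$ and $m=w+1$, to reach a $(w+1)$-coloring. Here $q/t\leq w+2$. Then reach $\phi$ by Lemma~\ref{lem:main}, and use Remark~\ref{rem:exchange}.
\end{proof}

\section{Removing a color}\label{sec:removing}

Exchanges can be turned into recolorings once some color is unused. This section deals with the cost of freeing that color.

A \emph{schedule} describes $k-1$ \emph{tokens}, which have distinct colors in $[k]$. The remaining color is the \emph{hole}. At finitely many distinct times a token \emph{moves}: it takes the color of the hole, and its former color becomes the hole. By \emph{prepending} a move of a token, we mean inserting such a move before all the others while leaving the rest of the schedule unchanged. This swaps the initial color of the token with the initial hole.

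Our states will be schedules, with tokens labeled by names. Two vertices that meet will follow distinct tokens of a common schedule. The vertices that move at a given time then form a stable set and can be recolored one after the other.

\subsection{With $w+2$ colors}

\begin{lemma}\label{lem:onespare}
If $G$ has treewidth at most $w$, then every $(w+2)$-coloring $\alpha$ can be transformed into a coloring that misses a color by at most $n^2/8+3n/4$ recolorings.
\end{lemma}
\begin{proof}
Take a decomposition of width at most $w$. It has a node $r$, with bag $B$, such that each branch at $r$ contains at most $n/2$ vertices outside $B$. (Walk towards a branch that violates this condition for as long as there is one; the walk never turns back.) Let $n_1,n_2,\ldots$ be these numbers of vertices. Make the decomposition simple, with a path from the root to $r$ along which exactly the vertices of $B$ arrive. Then merge the $\alpha$-classes.

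We use schedules with $w+1$ tokens. At $r$ there is no move, the classes present have their colors in $\alpha$, and the hole is some color $z\notin\alpha(B)$. The final hole will always be $z$.

Suppose that a class $v$ arrives below $r$. If a free token starts with $\alpha(v)$, we assign it to $v$, permuting the free names if needed. Otherwise $\alpha(v)$ is the initial hole, and we pick any free token $x$. If the first move belongs to $x$, we delete it, and otherwise we prepend a move of $x$. Now $x$ starts with $\alpha(v)$ and the other tokens are unchanged, so we assign $x$ to $v$.

No token ever has two consecutive moves. After $j$ arrivals below $r$ there are at most $j$ moves, so each token moves at most $(j+1)/2$ times. Order the vertices of $G$ arriving in each branch from the top down. The $j$-th one is recolored at most $(j+1)/2$ times, since its class arrives no later than it does. The vertices of $B$ are not recolored. The total is at most
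\[
\sum_i\frac{n_i^2+3n_i}4\leq\frac{n^2}8+\frac{3n}4,
\]
and the last coloring misses $z$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:quadratic}]
Fix a simple decomposition of width at most $w$ and a rainbow $(w+1)$-coloring $\phi$. From any $(w+2)$-coloring, Lemma~\ref{lem:onespare} leads to a coloring that misses some color $z$. If $z\neq w+2$, recolor with $z$ all vertices of color $w+2$. Lemma~\ref{lem:main} and Remark~\ref{rem:exchange} then lead to $\phi$. So every coloring is at distance at most $n^2/8+O(n\min\{w,\sqrt n\})$ from $\phi$.
\end{proof}

\subsection{With at least $w+3$ colors}

There are now at least two free tokens at each arrival, so we can average. A \emph{run} is a maximal block of consecutive moves of one token. A \emph{handover} between two distinct tokens is a pair of consecutive moves, one of each.

\begin{lemma}\label{lem:twospare}
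Consider a simple decomposition with at most $n$ vertices and bags of size at most $m\leq k-2$, and let $t=k-m-1$. From any rainbow $k$-coloring $\alpha$, there is a random recoloring sequence through rainbow colorings that ends with a coloring missing the color $k$. Each vertex is recolored at most $3\min\{6k/t,\ 12\sqrt n\}$ times in expectation.
\end{lemma}
\begin{proof}
The state is a schedule with the following properties:
\begin{enumerate}[(i)]
\item the token of each vertex $u$ of the bag starts with $\alpha(u)$, and the final hole is $k$;
\item there is a first move, and it belongs to a free token;
\item every run has at most three moves.
\end{enumerate}
At the root we take any schedule with one move and final hole $k$. A departure does not change the schedule. When $v$ arrives, let $A$ be the set of names not held by the other vertices of the bag, so that $f=|A|\geq t+1\geq 2$. We call their tokens the \emph{$A$-tokens}, and we proceed in three steps.

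\emph{Step 1.} Consider each maximal block of consecutive moves of $A$-tokens, during which the hole goes from some color $h$ to some color $h'$. If $h\neq h'$, then an $A$-token has color $h'$ when the block starts, and we replace the block by one move from $h'$ to $h$. If $h=h'$, we replace the block by two moves, in which one $A$-token goes to $h$ and comes back. The new moves take place between the same moves of other tokens as the old ones.

At the end of the block, the $A$-tokens occupy the same set of colors as they did originally. So the later moves remain valid, each being made by the token that has the required color. The other tokens are unchanged. Each block is now a single run of length one or two, and there is no handover between $A$-tokens.

\emph{Step 2.} Choose an $A$-token $x$ uniformly at random. Since $\alpha$ is rainbow, $\alpha(v)$ is either the initial hole or the initial color of an $A$-token. If it is the initial color of a token $y\neq x$, prepend a move of $y$, so that it becomes the initial hole. If it is now the initial hole, prepend a move of $x$. In all cases $x$ now starts with $\alpha(v)$. Finally, prepend a move of an $A$-token other than $x$.

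\emph{Step 3.} Give the name of $v$ to $x$, and distribute the other names of $A$ uniformly at random among the other $A$-tokens. The vertex $v$ follows $x$.

Properties (i) and (ii) clearly hold. Consecutive prepended moves belong to different tokens, so (iii) holds as well.

Let $X(i,j)$ be the expected number of handovers between the tokens named $i$ and $j$. We check that the arrival of $v$ performs an averaging step on $A$. No block disappears in Step~1. By (ii), Step~2 creates handovers only between $A$-tokens. Hence the handovers between two tokens outside $A$ are unchanged, which is (A1). The total number of handovers between a token outside $A$ and the $A$-tokens is also unchanged, and each name of $A$ goes to a uniformly random $A$-token. This is (A2). Finally, there are at most three handovers between $A$-tokens. Each of them receives a given pair of names with probability at most $2/(f-1)$, which is (A3).

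By (ii), every run of $v$ is preceded by a handover. By (iii), the expected number of moves of $v$ is thus at most three times a row sum of $X$, and Lemma~\ref{lem:averaging} applies.
\end{proof}

\begin{lemma}\label{lem:palette}
Let $G$ have a decomposition with bags of size at most $m\leq k-2$, and let $C$ be a set of $m$ colors of $[k]$. Every $k$-coloring $\alpha$ can be transformed into a coloring that uses only $C$ by $O\big(n\min\{k/(k-m-1),\ \sqrt n\}\big)$ recolorings.
\end{lemma}
\begin{proof}
By symmetry, assume that $C=[m]$. Make the decomposition simple and merge the $\alpha$-classes. Lemma~\ref{lem:twospare} frees the color $k$. Lemma~\ref{lem:rainbow}, with $q=k-1$, then leads to a rainbow $m$-coloring of the classes. We perform its exchanges using the color $k$, as in Remark~\ref{rem:exchange}. By Remark~\ref{rem:merge}, the sequence lifts to $G$ with the stated expected length.
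\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}(i)]
Fix a simple decomposition of width at most $w$ and a rainbow $(w+1)$-coloring $\phi$. We bound the distance from an arbitrary $k$-coloring to $\phi$ in two ways.

First, apply Lemma~\ref{lem:palette} with $C=[w+1]$, noting that $k/(k-w-2)\leq w+3$. Then apply Lemma~\ref{lem:main} and Remark~\ref{rem:exchange}. This takes $O(n\min\{w,\sqrt n\})$ recolorings.

Second, we can use Lemma~\ref{lem:palette} to free the colors $1,\ldots,s-1$, and then give its color in $\phi$ to every vertex $v$ with $\phi(v)\leq s-1$. We discard these vertices and these colors. The number of colors and the bound on the size of the bags both drop by $s-1$, so we can repeat the operation. There are at most $k/(s-1)$ rounds, each of length $O(nk/(s-2))$. The total is $O(n(k/s)^2)$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{With $w+2$ colors}

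We use the classical encoding of a $3$-coloring by signs on the edges~\cite{CHJ,BJLPP}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:quadratic}]
Let $p=n-w+1$. Let $G$ be the join of a path $v_1\cdots v_p$ and a clique on $w-1$ vertices, so that $G$ has treewidth $w$. In both $\alpha$ and $\beta$, give the clique the colors $4,\ldots,w+2$. On the path, use the colors $1,2,3$, with $\alpha(v_i)\equiv i$ and $\beta(v_i)\equiv-i \pmod 3$.

For a $3$-coloring $c$ of the path, define $\epsilon_i\in\{-1,1\}$ by $\epsilon_i\equiv c(v_{i+1})-c(v_i) \pmod 3$, and let
\[
\Phi(c)=\sum_{i=1}^{p-1}\min\{i,p-i\}\,\epsilon_i .
\]
Then $\Phi(\alpha)=M$ and $\Phi(\beta)=-M$, where $M=\lfloor p^2/4\rfloor$. Recoloring a vertex of the path either flips an end sign or swaps two consecutive opposite signs. So it changes $\Phi$ by at most $2$.

Consider a sequence from $\alpha$ to $\beta$. If it never recolors the clique, its length is at least $M$. Otherwise, the path uses only two of the colors $1,2,3$ just before the first recoloring of the clique. The signs then alternate, so $|\Phi|\leq p/2$. The same holds just after the last recoloring of the clique. The length is therefore at least $M-p/2\geq((p-1)^2-2)/4$.
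\end{proof}

\subsection{With more colors}

We now prove Theorem~\ref{thm:linear}(ii). The idea is that a vertex cannot take a color until its neighbors have left it. We use this to force new color changes at earlier and earlier times as we go down the decomposition. On the other hand, a color change that has been forced disappears only slowly.

Let $K=w+1$ and $t=s-1$, so that a clique of size $K$ misses exactly $t$ colors. We construct a chordal graph of treewidth at most $w$ with two colorings at distance at least $K/(640t^3)$ times its number of vertices. Taking disjoint copies and adding isolated vertices then proves the theorem for all large $n$. If $K<64t^2$, a single vertex suffices. So assume that $K\geq64t^2$, and let
\[
\ell=\lfloor K/(16t^2)\rfloor\geq K/(20t^2),\qquad L=\ell K .
\]

We build $G$ together with a coloring $\alpha$. Start with a properly colored clique of size $K$, which is the clique of \emph{level} $0$. For each clique $Q$ of level $i<L$, each $x\in Q$ and each color $c\notin\alpha(Q)$, add a vertex $v$ adjacent to $Q\setminus x$, and set $\alpha(v)=c$. The clique $(Q\setminus x)\cup\{v\}$ has level $i+1$, and it is one of the $Kt$ \emph{sons} of $Q$. Finally, for each clique $Q$ of level $L$ and each $F\subseteq Q$, add a set $Y_{Q,F}$ of $K-|F|$ new vertices such that $F\cup Y_{Q,F}$ is a clique. Extend $\alpha$ properly to these vertices.

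The graph $G$ is chordal and has treewidth $w$. Let $\beta$ be obtained from $\alpha$ by a cyclic shift of the $k$ colors. Fix a recoloring sequence $\alpha=\sigma_0,\sigma_1,\ldots,\sigma_N=\beta$. Note that it recolors every vertex.

Let $Q$ be a clique of size $K$. The \emph{holder} of a color at time $a$ is the vertex of $Q$ that has this color in $\sigma_a$, if there is one. A color is \emph{broken} on $[a,b]$ if it has distinct holders at times $a$ and $b$, or if it has a holder at only one of these times. Let $\br(Q,a,b)$ be the number of broken colors.

\begin{claim}\label{cl:loss}
If $Q'$ is a uniformly random son of $Q$, then $\E\,\br(Q',a,b)\geq\br(Q,a,b)-2t/K$.
\end{claim}
\begin{proof}
A color broken for $Q$ remains broken for $Q'$ as soon as one of its holders belongs to $Q'$. This is always the case if it has two holders. At most $2t$ broken colors have only one holder, and that holder is dropped with probability $1/K$.
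\end{proof}

Let $Q$ have level at most $L-K$. Let $Q=Q^0,Q^1,\ldots,Q^K$ be such that each clique is a uniformly random son of the previous one. Let $T$ be such that the first recoloring of a vertex of $Q$ is the step from $\sigma_T$ to $\sigma_{T+1}$.

\begin{claim}\label{cl:gain}
We have $\E\,\br(Q^K,0,T)\geq K/(4t)$.
\end{claim}
\begin{proof}
Let $u\in Q$ be the vertex recolored at this step, and let $c^*$ be its new color. Fix $j\in[K]$ and suppose that $u\in Q^{j-1}$, which happens with probability $(1-1/K)^{j-1}$. The colors of $Q^{j-1}$ in $\sigma_T$, together with $c^*$, are $K+1$ distinct colors. One of them, say $c$, is not in $\alpha(Q^{j-1})$. Let $y$ be the holder of $c$ in $Q^{j-1}$ at time $T$, or let $y=u$ if $c=c^*$. No neighbor of $y$ has color $c$ in $\sigma_T$.

With probability $(1-1/K)/t$, the clique $Q^j$ contains $y$ and its new vertex $v$ satisfies $\alpha(v)=c$. In that case $\sigma_T(v)\neq\alpha(v)$. The vertex $v$ then belongs to $Q^K$ with probability $(1-1/K)^{K-j}$.

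So, with probability at least $(1-1/K)^K/t\geq1/(4t)$, the $j$-th new vertex belongs to $Q^K$ and its initial color is broken on $[0,T]$. Distinct vertices of $Q^K$ have distinct initial colors, and summing over $j$ proves the claim.
\end{proof}

Let $\Lambda_e(Q)$ be the maximum of $\sum_{i=1}^e\br(Q,a_i,b_i)$ over all times $a_1\leq b_1\leq a_2\leq\cdots\leq a_e\leq b_e$, with $\Lambda_0(Q)=0$. The colors of $Q$ are constant up to time $T$, so the maximum is attained with all times at least $T$. We keep these $e$ intervals for $Q^K$ and add the interval $[0,T]$. Claim~\ref{cl:loss}, applied $K$ times to each old interval, and Claim~\ref{cl:gain} give
\[
\E\,\Lambda_{e+1}(Q^K)\geq\Lambda_e(Q)+\frac K{4t}-2te .
\]
Iterating this inequality, a uniformly random clique $Q$ of level $L=\ell K$ satisfies
\begin{equation}\label{eq:lambda}
\E\,\Lambda_\ell(Q)\geq\frac{\ell K}{4t}-t\ell(\ell-1).
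\end{equation}
It remains to charge this quantity to the sets $Y_{Q,F}$, which contain most of the vertices.

\begin{claim}\label{cl:leaves}
Let $Q$ have level $L$, and let $F$ be a uniformly random subset of $Q$. The expected number of recolorings of vertices of $Y_{Q,F}$ is at least $(\Lambda_\ell(Q)-5t\ell)/4$.
\end{claim}
\begin{proof}
Consider one of the intervals $[a,b]$ that define $\Lambda_\ell(Q)$. At least $\br(Q,a,b)-t$ broken colors have a holder at time $b$. Each of them, with probability at least $1/4$, appears on $F$ at time $b$ and not at time $a$. Among the colors with this property, at most $t$ are missing from the clique $F\cup Y_{Q,F}$ at time $a$. The others appear at time $a$ on distinct vertices of $Y_{Q,F}$, and these vertices must be recolored before time $b$. The interval thus contributes at least $(\br(Q,a,b)-t)/4-t$ recolorings in expectation. We sum over the $\ell$ intervals.
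\end{proof}

Both $t\ell$ and $4t$ are at most $K/(16t)$. By~\eqref{eq:lambda} and Claim~\ref{cl:leaves}, the average number of recolorings in a set $Y_{Q,F}$ is at least
\[
\frac\ell4\Big(\frac K{4t}-t\ell-4t\Big)\geq\frac\ell4\cdot\frac K{8t}\geq\frac{K^2}{640\,t^3}.
\]
These sets are disjoint and have average size $K/2$. They contain $(Kt)^L\,2^{K-1}K$ vertices in total, while $G$ has at most $3(Kt)^L$ other vertices. So they contain at least half of the vertices, and $N\geq K\,|V(G)|/(640t^3)$. This completes the proof of Theorem~\ref{thm:linear}. \qed

\section{Further work}\label{sec:further}

The main case left open is that of $k=w+s$ colors, where $s$ tends to infinity and $s=o(w)$. For large $n$, the ratio $D(n,w,w+s)/n$ is then $\Omega(1+w/s^3)$ and $O(\min\{w,(w/s)^2\})$. For chordal graphs the upper bound improves to $O(w/s)$. Indeed, every coloring is rainbow for a decomposition into cliques, so Lemmas~\ref{lem:rainbow} and~\ref{lem:twospare} suffice.

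\begin{question}
Is $D(n,w,w+s)=O\big((1+w/s^3)\,n\big)$ for all $s\geq3$? In particular, do $w+w^{1/3}$ colors suffice for a linear bound with an absolute constant?
\end{question}

The graphs of Theorem~\ref{thm:linear}(ii) are exponentially large in $w$. We do not know the order of $D(n,w,w+3)$ when $n$ is polynomial in $w$, nor whether the bound $O(n^{3/2})$ is ever attained.

Finally, our averaging relies on two facts: all vertices have the same set of colors, and the earlier neighbors of a vertex lie in a common bag. The proofs therefore apply neither to list colorings nor to general degenerate graphs, and they leave Cereceda's conjecture open.

\end{document}
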